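\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\myskip}{\vspace{\baselineskip}}
\newcommand{\mysection}[1]{\par\myskip\noindent\textbf{#1}\myskip\par}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\textbf{Minimal ac intensity for the suppression of electric field
domains in multiple quantum wells}}

\mysection{Abstract}

\parbox{4.5in}{We determine the least ac intensity, over all periodic waveforms,
that keeps the field in a weakly coupled superlattice homogeneous at every bias
and for any number of wells. For a tunneling resonance on an ohmic background
we construct a waveform that does so at any linewidth, and we prove that its
intensity, given in closed form, is the exact threshold in the narrow-line limit.
A monochromatic field of any frequency needs an intensity larger by a factor
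that diverges at least as the inverse square of the linewidth.}
\end{center}

Radiation opens new tunneling channels in semiconductor superlattices (SLs)
and thereby rearranges their space charge~[1]. Without radiation, the negative
differential conductance (NDC) that follows each resonance breaks a weakly
coupled SL into electric field domains (EFDs), which either stay pinned or move
and make the current oscillate~[2]. L\'opez, S\'anchez, and Platero~[3] found
numerically, for a 40-well sample, that a monochromatic THz field turns static
EFDs into moving ones, and moving ones into a homogeneous field profile.
This scenario was developed in~[4]. The last step is related to the limited
space-charge accumulation mode of Gunn diodes, where shaped waveforms have been
considered as a way to raise the efficiency~[5]. For miniband SLs driven at one
or two frequencies, windows of bias and amplitude are known in which the averaged
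conductance is positive and small fluctuations decay~[6]. In the discrete drift
model, linear stability has been proved for stationary states that avoid the NDC
region and for a small product of doping and length~[7].

These works either have no ac field or fix its form in advance. To our knowledge,
it is not known how much radiation is \emph{necessary} to eliminate EFDs.
In this paper we answer that question with the waveform left free.
We first prove that the absence of NDC gives homogenization from arbitrary initial
states, uniformly in the length of the sample. We then find the least intensity
that removes the NDC at all biases, which is our main result. Finally we show that
no monochromatic field comes close to it.

We use the sequential tunneling model with Hartree electrostatics~[2].
There are $N$ quantum wells (QWs) with electron densities $n_i\ge0$ and doping
$N_D$, and the dc energy drops across the barriers are $F_0,\ldots,F_N$.
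Amp\`ere's law, the Poisson equation and the bias condition read
\begin{equation}
C\dot F_i+J_i=I(t),\qquad n_i=N_D+C(F_i-F_{i-1}),\qquad
\sum_{i=0}^NF_i=(N+1)\bar F, \label{model}
\end{equation}
where $C$ is proportional to the capacitance of one period. In the dark, the
particle current through an inner barrier is $\mathcal J(F_i,n_i,n_{i+1})$.
It is nondecreasing in $n_i$ and nonincreasing in $n_{i+1}$, since it integrates
a difference of Fermi functions against a positive weight. We take it
continuously differentiable, with derivatives that grow at most linearly in
$F_i$ for bounded densities.

The radiation adds to each drop a term $u(t)$ of zero mean and period
$T=2\pi/\omega_0$. We call $\sigma^2=\langle u^2\rangle$ its \emph{intensity},
where brackets denote the average over a period, and we set $\hbar=1$.
Write $\exp(i\int_0^tu)=\sum_mc_me^{im\omega_0t}$ and $p_m=|c_m|^2$.
As in~[3], we assume local equilibrium in each QW and average over the ac period.
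The inner currents then take the Tien--Gordon form~[8],
\begin{equation}
J_i=\mathcal J_u(F_i,n_i,n_{i+1})
=\sum_mp_m\,\mathcal J(F_i+m\omega_0,n_i,n_{i+1}). \label{TG}
\end{equation}
By Parseval's identity, the sideband energies $m\omega_0$ with weights $p_m$
form a probability distribution of mean zero and variance $\sigma^2$.
Its characteristic function is
\begin{equation}
\chi(s)=\sum_mp_me^{im\omega_0s}
=\Big\langle\exp\Big(i\int_{t-s/2}^{t+s/2}u\Big)\Big\rangle. \label{chi}
\end{equation}
We denote by $j(F)=\mathcal J(F,N_D,N_D)$ and $j_u(F)=\mathcal J_u(F,N_D,N_D)$
the dark and irradiated homogeneous characteristics.

The averaged contact currents $J_0(F_0,n_1)$ and $J_N(F_N,n_N)$ are continuously
differentiable. The first is nonincreasing in $n_1$ and the second is
nondecreasing in $n_N$. When $j_u'\ge\kappa>0$ we require, for $k=0,N$ and some
$\eta\ge0$,
\begin{equation}
\pm\big[J_k(F,N_D)-j_u(\bar F)\big]\ge\kappa|F-\bar F|-\eta
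\quad\mbox{whenever}\quad\pm(F-\bar F)\ge0. \label{contact}
\end{equation}
Any ohmic contact satisfies this, after lowering $\kappa$ if necessary.
\emph{Matched} contacts, which obey Eq.~(\ref{TG}) with $n_0=n_{N+1}=N_D$,
satisfy it with $\eta=0$. We measure the inhomogeneity by
$W=\max_iF_i-\min_iF_i$.

\medskip\noindent
(I) \emph{If $j_u'\ge\kappa>0$ and Eq.~(\ref{contact}) holds, every solution obeys}
\begin{align}
W(t)&\le W(0)e^{-\kappa t/C}+\frac{2\eta}{\kappa}\big(1-e^{-\kappa t/C}\big),
\label{spread}\\
|F_i(t)-\bar F|&\le W_*\Big[2e^{-\kappa t/C}+\vartheta^i+\vartheta^{N-i}
+\frac{2}{(1-\vartheta)(N+1)}\Big], \label{bulk}
\end{align}
\emph{where $W_*=\max\{W(0),2\eta/\kappa\}$, and $\vartheta<1$ depends on $W_*$
but not on $N$. Conversely, if $j_u'(\bar F)<0$, then even with matched contacts
small perturbations of the homogeneous state are amplified by a factor that is
unbounded as $N\to\infty$.}
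\medskip

Comparison arguments have been used for SLs at fixed current~[9].
To handle fixed voltage we introduce a reference drop $\phi(t)$ by
$C\dot\phi+j_u(\phi)=I(t)$ and $\phi(0)=\bar F$. Let $\widetilde W\ge W$ be the
spread of the set $\{\phi,F_0,\ldots,F_N\}$. Its largest element is at least
$\bar F$. If that element is $F_i$, the adjacent densities satisfy
$n_i\ge N_D\ge n_{i+1}$, so that
$J_i\ge j_u(\bar F)+\kappa(F_i-\bar F)-\eta$. The corresponding bound holds if
it is $\phi$, and the opposite one holds for the smallest element.
The total current cancels in the difference, and therefore
$C\,d\widetilde W/dt\le-\kappa\widetilde W+2\eta$ almost everywhere.
Since $\widetilde W(0)=W(0)$, this proves Eq.~(\ref{spread}) and also
$|\delta_i|\le W_*$ for $\delta_i=F_i-\phi$.

Fields and densities thus stay in a compact set independent of $N$.
For $0<i<N$ we split $J_i-j_u(\phi)$ into $j_u(F_i)-j_u(\phi)$ and
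$J_i-j_u(F_i)$. The mean value theorem gives
\[
C\dot\delta_i+a_i\delta_i+b_i(\delta_i-\delta_{i-1})
+b_i'(\delta_i-\delta_{i+1})=0,
\]
with $a_i\ge\kappa$ and $0\le b_i,b_i'\le B$, where $B>0$ does not depend on $N$.
Take $\vartheta=B/(B+\kappa)$. Then
$W_*(e^{-\kappa t/C}+\vartheta^i+\vartheta^{N-i})$ makes the left side
nonnegative, and it dominates $|\delta_i|$ at $t=0$ and at $i=0,N$.
By the maximum principle it dominates $|\delta_i|$ always. Averaging over $i$
bounds $|\phi-\bar F|$, and Eq.~(\ref{bulk}) follows.

For the converse we linearize about $F_i=\bar F$. The density perturbations obey
\[
C\dot{\tilde n}_i=-j_u'(\bar F)\tilde n_i-b(\tilde n_i-\tilde n_{i-1})
-b'(\tilde n_i-\tilde n_{i+1}),\qquad\tilde n_0=\tilde n_{N+1}=0,
\]
with constants $b,b'\ge0$. Start with excess charge in the central QW only.
Then $\tilde n_i\ge0$ and $CW=\sum_i\tilde n_i$. Hence $W(t)/W(0)$ equals
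$e^{|j_u'(\bar F)|t/C}$ times the probability that a random walk with rates
$b/C$ and $b'/C$ has not reached a contact. At fixed $t$ this probability tends
to one as $N\to\infty$. Since $t$ is arbitrary, (I) is proved.

Notice that no smallness condition on the doping has been used. With matched
contacts all EFDs and self-oscillations die out exponentially. With other
contacts only boundary layers survive, and $I(t)$, which is the mean of the
$J_i$, ends up within $O(1/N)$ of $j_u(\bar F)$. We therefore define the
\emph{homogenization threshold} $\sigma_c^2$ as the infimum of the intensities
of all periodic drives with $\inf_Fj_u'(F)>0$.

The search over waveforms can be replaced by a linear problem. Let $Q$ be a
probability distribution of mean zero on an interval of length $\ell$, let
$U$ be its quantile function, and take
\begin{equation}
u(t)=U(2|t|/T),\qquad|t|\le T/2. \label{wave}
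\end{equation}
The values of $u$ are distributed according to $Q$, so $\sigma^2$ is the variance
of $Q$. The total variation of $u$ over a period is at most $2\ell$, which
implies $\langle|u(t+\tau)-u(t)|\rangle\le2\ell|\tau|/T$. Equation~(\ref{chi})
then yields
\begin{equation}
\Big|\chi(s)-\int e^{isx}Q(dx)\Big|\le\frac{\ell s^2}{2T}. \label{wood}
\end{equation}
This is a version of Woodward's theorem on frequency modulation~[10].
As $T\to\infty$ the sidebands converge weakly to $Q$, and the drive acts like
a dither signal in control theory~[11]. If $j'$ is bounded and uniformly
continuous, $j_u'$ converges uniformly. Any $Q$ of finite variance can be
approximated by truncating and centering it. For every such $j$ we conclude that
\begin{equation}
\sigma_c^2=\inf\Big\{\operatorname{Var}Q:\ \inf_F\int j'(F+x)\,Q(dx)>0\Big\}.
\label{LP}
\end{equation}

We now solve this problem for a resonance of strength $A>0$, position $\Delta$
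and half-width $\Gamma$ on a nonresonant background of conductance $g>0$,
\begin{equation}
j(F)=j_0+gF+A\re\frac{e^{i\theta}}{F-\Delta+i\Gamma},\qquad
|\theta|\le\frac\pi2. \label{line}
\end{equation}
For $\theta=\Delta=0$ the last term is the Esaki--Tsu law, which describes
tunneling between the lowest subbands when the population difference is linear
in $F$. For $\theta=\pi/2$ it is the Lorentzian peak of an intersubband
resonance~[2,12]. Other values of $\theta$ mix the two shapes. The sharpness of
the line is measured by $R=A/(g\Gamma^2)$. Define
\[
\alpha=\frac12-\frac\theta\pi,\qquad q=\alpha(1-\alpha),\qquad
\ell^2=\frac{2A\cos\theta}{gq},
\]
\begin{equation}
\sigma_*^2=\frac{2-5q}{36}\,\ell^2
=\frac Ag\,\frac{(3\pi^2+20\theta^2)\cos\theta}{18(\pi^2-4\theta^2)},
\label{star}
\end{equation}
with limits understood at $\theta=\pm\pi/2$. Our main result is the following.

\medskip\noindent
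(II) \emph{For every $\Gamma>0$ there is an explicit periodic drive of intensity
$\sigma_*^2$ with $\inf j_u'>0$. Every periodic drive with $j_u'\ge0$, whatever
its shape and frequency, has $\sigma^2\ge\sigma_*^2-\ell\Gamma$. Consequently}
\begin{equation}
\big(1-24R^{-1/2}\big)\,\sigma_*^2\le\sigma_c^2\le\sigma_*^2. \label{main}
\end{equation}
\emph{In particular, the narrow-line threshold is $A/(6g)$ for the Esaki--Tsu law
and $\pi A/(9g)$ for a Lorentzian peak.}
\medskip

Equation~(\ref{main}) follows from the first two assertions because
$\sigma_*^2\ge\ell^2/48$ and $\ell^2\ge4A/g$. The latter holds since
$\cos\theta=\sin\pi\alpha\ge2q$. To prove the assertions we set $\Delta=0$ and
suppose first that $0<\alpha<1$.

We begin with the drive. Let $y_-=-\alpha\ell$, $y_+=(1-\alpha)\ell$ and
$\bar y=(1-2\alpha)\ell/3$, and consider
\begin{equation}
\Psi(z)=\Psi_\infty\frac{(z-y_+)^\alpha(z-y_-)^{1-\alpha}}{z},\qquad
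\Psi_\infty=\frac{g}{A\cos\theta}=\frac{2}{q\ell^2}, \label{psi}
\end{equation}
with the cut on $[y_-,y_+]$. The sums $\alpha y_+^n+(1-\alpha)y_-^n$ equal
$0$, $q\ell^2$, $q(1-2\alpha)\ell^3$ and $q(1-3q)\ell^4$ for $n=1,\ldots,4$.
Expanding $\ln\Psi$ at infinity and exponentiating, we find
\begin{equation}
\Psi(z)=\Psi_\infty-\frac1{z^2}-\frac{2\bar y}{z^3}
-\frac{(2-7q)\ell^2}{4z^4}+O(z^{-5}). \label{exp}
\end{equation}
Thus $S(z)=\int_\infty^z(\Psi-\Psi_\infty)$ is single valued off the cut and real
on the rest of the real axis. Its boundary values are continuous except for a
logarithmic singularity at $0$. Cauchy's formula gives
$S(z)=\int p(y)\,dy/(z-y)$ with $p(y)=-\pi^{-1}\im S(y+i0)$, that is,
\begin{equation}
p(y)=\frac{g}{\pi A}\int_y^{y_\pm}
\frac{(y_+-x)^\alpha(x-y_-)^{1-\alpha}}{x}\,dx
\qquad(y_-<y<y_+,\ \pm y>0). \label{dens}
\end{equation}
This is positive. Comparison with Eq.~(\ref{exp}) shows that $p$ has mass one,
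mean $\bar y$ and variance $(2-7q)\ell^2/12-\bar y^2=\sigma_*^2$.

Let $Q_*$ be the distribution of $\bar y-y$ when $y$ has density $p$.
With $z=F+\bar y+i\Gamma$,
\begin{equation}
\int j'(F+x)\,Q_*(dx)=g+A\re\big[e^{i\theta}S'(z)\big]
=A\re\big[e^{i\theta}\Psi(z)\big]. \label{slope}
\end{equation}
The arguments of $z-y_-$, $z$ and $z-y_+$ satisfy
$0<\varphi_-<\varphi_0<\varphi_+<\pi$. Hence
$\arg\Psi=\alpha(\varphi_+-\varphi_0)-(1-\alpha)(\varphi_0-\varphi_-)$ lies
strictly between $-(1-\alpha)\pi$ and $\alpha\pi$. Adding
$\theta=\pi/2-\alpha\pi$ puts it strictly between $-\pi/2$ and $\pi/2$.
The slope~(\ref{slope}) is therefore positive. It tends to $g$ as
$|F|\to\infty$, so its infimum is positive as well.

Now let $u_*$ be the waveform~(\ref{wave}) built from $Q_*$. For any drive we
have $j_u'=g+Ah$, where
\begin{equation}
h(F)=\sum_mp_mK(F+m\omega_0)
=\re\Big[e^{i\theta}\int_0^\infty s\,e^{-\Gamma s+isF}\chi(s)\,ds\Big]
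\label{h}
\end{equation}
and $K(x)=-\re[e^{i\theta}(x+i\Gamma)^{-2}]$. By Eq.~(\ref{wood}), $j_{u_*}'$
differs from~(\ref{slope}) by at most $3A\ell/(T\Gamma^4)$. So $u_*$ has the
required property for all sufficiently long periods. An explicit margin is
obtained by noting that, for $\lambda>1$, $\lambda u_*$ is the same construction
for the background $g/\lambda^2$. Hence
\begin{equation}
j_{\lambda u_*}'\ge g\big(1-\lambda^{-2}\big)-\frac{3\lambda A\ell}{T\Gamma^4}.
\label{margin}
\end{equation}

We turn to the lower bound. We shall integrate the inequality $j_u'\ge0$ against
the weight
\begin{equation}
\mu(x)=x^2(y_+-x)^{1-\alpha}(x-y_-)^\alpha\qquad(y_-<x<y_+), \label{mu}
\end{equation}
extended by zero. Euler's beta integral gives
\begin{equation}
\int\mu=\ell^4\int_0^1(t-\alpha)^2t^\alpha(1-t)^{1-\alpha}dt
=\frac{\pi q(2-5q)\ell^4}{24\cos\theta}=\frac{3\pi A}{g}\,\sigma_*^2.
\label{mass}
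\end{equation}
Put $M(z)=\int\mu(x)\,dx/(z-x)$ and
\[
f(y)=\int\mu(x)K(x-y)\,dx=\re\big[e^{-i\theta}M'(y+i\Gamma)\big].
\]
The function $M'$ is the Cauchy transform of $\mu'$, which belongs to $L^r$ for
some $r>1$, so it is the Poisson integral of its boundary values. Thus
$f=\mathcal L*f_0$, where $\mathcal L(x)=\Gamma/[\pi(x^2+\Gamma^2)]$ and
$f_0(y)=\re[e^{-i\theta}M'(y+i0)]$.

To evaluate $f_0$, let $\Omega(z)=z^2(z-y_+)^{1-\alpha}(z-y_-)^\alpha$.
Its polynomial part at infinity is
$\Pi(z)=z^3-3\bar yz^2-q\ell^2z/2+\mathrm{const}$, for which
\[
\Pi'(y)=3\big[(y-\bar y)^2-2\sigma_*^2\big].
\]
On the upper side of the cut $\Omega=e^{i\pi(1-\alpha)}\mu=ie^{i\theta}\mu$.
Cauchy's formula then gives $M=\pi(\Pi-\Omega)/\cos\theta$, and $f_0=\pi\Pi'$ on
the cut. Outside the cut $\Omega$ is real and increasing, so
$f_0=\pi(\Pi'-\Omega')\le\pi\Pi'$. There we also have
$f_0(y)=-\cos\theta\int\mu(x)(y-x)^{-2}dx\le0$. Every point of the cut lies
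within $d=2\ell/3$ of $\bar y$, and $d^2\ge2\sigma_*^2$. These facts combine into
\[
f_0(y)\le3\pi\big[\psi(y-\bar y)-2\sigma_*^2\big],\qquad
\psi(x)=\min\{x^2,d^2\}.
\]
Next, $\frac12[\psi(x+x')+\psi(x-x')]\le x^2+\psi(x')$, and
\[
\int\psi\mathcal L\le\frac\Gamma\pi\int\min\{1,d^2/x^2\}\,dx
=\frac{4d\Gamma}{\pi}<\ell\Gamma.
\]
Since $\mathcal L$ is even, it follows that
\begin{equation}
f(y)\le3\pi\big[(y-\bar y)^2-2\sigma_*^2+\ell\Gamma\big]
\quad\mbox{for all real }y. \label{parab}
\end{equation}
For any drive with $j_u'\ge0$, Eqs.~(\ref{mass}) and~(\ref{parab}) give
\[
0\le\int\mu(x)\,j_u'(x-\bar y)\,dx
=g\int\mu+A\sum_mp_mf(\bar y-m\omega_0)
\le3\pi A\big(\sigma^2-\sigma_*^2+\ell\Gamma\big),
\]
which is the desired bound.

It remains to treat $\theta=\pi/2$, where $K=\pi\mathcal L'$,
$\ell^2=2\pi A/g$ and $\sigma_*^2=\ell^2/18$. Equation~(\ref{dens}) becomes
$p(y)=2(\ell-y)/\ell^2$ on $(0,\ell)$, with mean $\ell/3$ and variance
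$\sigma_*^2$. This density jumps upwards at $0$ and has slope $-g/(\pi A)$ on
$(0,\ell)$, so $g+\pi A\,\mathcal L*p'>0$. The weight is $\mu=x^2(\ell-x)$ and
satisfies Eq.~(\ref{mass}). The function $f_0=-\pi\mu'$ equals
$3\pi[(y-\bar y)^2-2\sigma_*^2]$ on $(0,\ell)$. It vanishes elsewhere, where that
parabola is nonnegative. Both arguments now proceed as before. The reflection
$j(F)\to-j(-F)$ covers $\theta=-\pi/2$ and completes the proof of (II).

The two standard line shapes give elementary drives. For the Esaki--Tsu law the
values of $u_*$ fill $|y|<y_+=\sqrt{2A/g}$ with density
\[
p(y)=\frac{2}{\pi y_+^2}\Big[y_+\operatorname{arccosh}\frac{y_+}{|y|}
-\sqrt{y_+^2-y^2}\Big].
\]
For a Lorentzian peak, $u_*(t)=\ell\,(\sqrt{2|t|/T}-2/3)$ for $|t|\le T/2$.
This last waveform does not depend on the line shape. Let $j$ be as in
Eq.~(\ref{LP}), and suppose that it consists of a background of slope at least
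$g$ plus any number of nonnegative peaks of total area $\Lambda$. Since
$p'\ge-2/\ell^2$, the averaged slope is at least $g-2\Lambda/\ell^2$. Hence
$\sigma_c^2\le\Lambda/(9g)$, and by (II) the constant $1/9$ cannot be lowered.

Let us compare with the monochromatic drive $u=a\cos\omega_0t$ of~[3,4].
For it $\sigma^2=a^2/2$ and
\[
\chi(s)=\mathrm J_0\big(a\xi(s)\big),\qquad
\xi(s)=\frac2{\omega_0}\sin\frac{\omega_0s}2,
\]
where $\mathrm J_0$ is the Bessel function. At fixed $\omega_0$, dominated
convergence in Eq.~(\ref{h}) shows that $h\to0$ uniformly as $a\to\infty$.
Together with (I), this proves for the characteristic~(\ref{line}) that the
homogeneous regime found in~[3] is reached at large amplitude, for every bias and
length. Its cost, however, is of a higher order than
$\sigma_*^2\propto\Gamma^2R$.

\medskip\noindent
(III) \emph{There is a constant $R_0$, independent of $\theta$ and $\omega_0$,
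such that for $R\ge R_0$ every monochromatic drive with $j_u'\ge0$ has}
\begin{equation}
\sigma^2\ge\Gamma^2R^2/900. \label{mono}
\end{equation}
\emph{The same bound holds for any waveform with $\omega_0\ge4\pi\Gamma$.}
\medskip

We use units in which $\Gamma=1$, so that the hypothesis is $h\ge-1/R$.
As $x$ runs over the real line, $1/(x+i)$ goes once around a circle of unit
diameter. Hence $\int K=0$ and $\int|K|=2$, and the positive and negative parts
of $h$ have a common integral $\nu\le1$. Keeping only products of opposite sign,
we have $\int h(F)h(F+x)\,dF\ge-2\nu/R$ for every $x$. By Eq.~(\ref{h}) and
Plancherel's theorem this reads
\[
\pi\int_0^\infty s^2e^{-2s}|\chi(s)|^2\cos(sx)\,ds\ge-\frac{2\nu}R.
\]
We average over $x$ with the probability density $(8/\pi)x^2/(16+x^2)^2$, whose
characteristic function is $(1-4|s|)e^{-4|s|}$. The result is
\begin{equation}
\pi\int_0^\infty\rho(s)|\chi(s)|^2ds\le\frac{2\nu}R,\qquad
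\rho(s)=s^2(4s-1)e^{-6s}. \label{key}
\end{equation}

Consider first any waveform with $\omega_0\ge4\pi$. We write
$|\chi|^2=\sum_kr_ke^{ik\omega_0s}$, where $r_k=\sum_mp_mp_{m+k}$ lies between
$0$ and $r_0$. The Fourier transform of $\rho(|s|)$ is
$\hat\rho(x)=4\re[(6-ix)/(6+ix)^4]$, so $\hat\rho(0)=1/54$ and
$|\hat\rho(x)|\le4/|x|^3$. Therefore
\[
2\int_0^\infty\rho|\chi|^2=\sum_kr_k\hat\rho(k\omega_0)
\ge r_0\Big[\frac1{54}-\frac{8\zeta(3)}{(4\pi)^3}\Big]\ge\frac{r_0}{75},
\]
and Eq.~(\ref{key}) gives $r_0\le300/(\pi R)$. The square of a probability
density of variance $v$ has integral at least $3/\sqrt{125v}$~[13]. Spreading
each $p_m$ uniformly over a cell of width $\omega_0$ gives a density for which
this integral is $r_0/\omega_0$ and $v=\sigma^2+\omega_0^2/12$. For large $R$
we obtain
\[
\sigma^2\ge\omega_0^2\Big(\frac{9}{125r_0^2}-\frac1{12}\Big)
\ge\frac{R^2}{803}-14\ge\frac{R^2}{900}.
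\]

Suppose next that Eq.~(\ref{mono}) fails along a sequence of monochromatic drives
with $\omega_0\le4\pi$ and $R\to\infty$. Then $a^2/R^2<1/450$, while $a\to\infty$
by (II). We may assume that $\omega_0$ converges. Then $\xi$ and its derivatives
converge locally uniformly to those of a limit $\xi_\infty$, which is $s$ if
$\omega_0\to0$.

Since $\chi(s/a)\to\mathrm J_0(s)$, the scaled energies $m\omega_0/a$ converge in
distribution to the arcsine law on $[-1,1]$. For fixed $\varepsilon>0$, the
weight of the sidebands beyond $(1+\varepsilon)a$ thus tends to zero. Because
$|K(x)|\le x^{-2}$ and $\int|K|=2$, so does the integral of $|h|$ over
$|F|>(1+2\varepsilon)a$. On the remaining interval $h\ge-1/R$, and hence
\begin{equation}
\nu\le2(1+2\varepsilon)\,a/R+o(1). \label{nu}
\end{equation}

For the left side of Eq.~(\ref{key}) we use the standard estimates~[14]
\[
\mathrm J_0(x)^2\le\frac{2}{\pi|x|},\qquad
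\mathrm J_0(x)^2=\frac{1+\sin2|x|}{\pi|x|}+O(x^{-2}).
\]
On compact intervals free of zeros of $\xi_\infty$ and $\xi_\infty'$, an
integration by parts removes the oscillating term, and $\pi a\int\rho\chi^2$
tends to $\int\rho/|\xi_\infty|$. On $(0,1/4]$ we have $\xi\ge2s/\pi$, so
$a\rho\chi^2$ is uniformly bounded. For $s>1/4$ it is nonnegative, and omitting
part of the range only lowers the integral. Consequently
\[
\liminf\,\pi a\int_0^\infty\rho\chi^2
\ge\int_0^\infty\frac{\rho(s)}{s}\,\frac{s}{|\xi_\infty(s)|}\,ds.
\]
The function $x/|\sin x|$ increases from $1$ to $\pi/2$ on $(0,\pi/2]$ and is at
least $\pi/2$ afterwards. Thus $s/|\xi_\infty|$ is at most its value at $s=1/4$
where $\rho<0$, and at least that value where $\rho>0$. As this value is not
smaller than one, the last integral is at least
$\int_0^\infty\rho(s)\,ds/s=1/108$. Equations~(\ref{key}) and~(\ref{nu}) now give
$1/108\le4(1+2\varepsilon)/450$, which is false for small $\varepsilon$.
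This proves (III).

The reason for the difference is simple. A drive spreads the resonance over a
range of biases, and it succeeds when the spread-out line nowhere falls faster
than the background rises. A sinusoid lingers at its turning points and leaves
sharp features there, while resolved sidebands leave a comb of replicas.
The waveform $u_*$ puts its only sharp feature where the current \emph{rises}.
Indeed, as $\Gamma\to0$, Eq.~(\ref{slope}) describes a characteristic that is
exactly flat over a window of length $\ell$, apart from a single upward step.

As an illustration, take the Esaki--Tsu law with $R=100$, which has a
peak-to-valley ratio of about $2.6$. By (II), $\sigma=4.1\,\Gamma$ suffices.
For a slow sinusoid the resonant term becomes
$A\re[(F+i\Gamma)^2-a^2]^{-1/2}$. To leading order in $\Gamma/a$ its steepest
negative slope is about $-0.094\,Aa^{-1/2}\Gamma^{-3/2}$, which gives the
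estimate $\sigma\approx60\,\Gamma$.

These results share the assumptions of the averaged model: the ac field is
uniform, heating is neglected, and $T$ is short compared with the charge
relaxation time. The last condition is compatible with Eq.~(\ref{margin}) at weak
enough coupling, because reducing all tunneling currents by a common factor slows
the charge dynamics and changes neither $u_*$ nor the required $T$. The threshold
refers to all biases and all lengths, so a given sample at a given bias may need
less, and we have not located the onset of self-oscillations. For broad lines,
such as those of~[3], statement (I) and the reduction~(\ref{LP}) remain available,
but the two bounds in Eq.~(\ref{main}) meet only as $R\to\infty$.

\mysection{Acknowledgments}
The question and the averaged description come from L\'opez, S\'anchez, and
Platero~[3]. The weight~(\ref{mu}) is a dual certificate in the sense of linear
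programming, and the functions $\Psi$ and $\Omega$ were found by the classical
method for scalar Riemann--Hilbert problems~[15].

\mysection{References}
\begin{list}{}{\setlength{\labelwidth}{2em}\setlength{\leftmargin}{2.5em}%
\setlength{\topsep}{0pt}\setlength{\itemsep}{0pt}}
\item[{[1]}] B.J. Keay {\it et al.}, Phys. Rev. Lett. {\bf 75}, 4102 (1995);
R. Aguado and G. Platero, {\it ibid.} {\bf 81}, 4971 (1998).
\item[{[2]}] A. Wacker, Phys. Rep. {\bf 357}, 1 (2002);
L.L. Bonilla and H.T. Grahn, Rep. Prog. Phys. {\bf 68}, 577 (2005).
\item[{[3]}] R. L\'opez, D. S\'anchez, and G. Platero, cond-mat/0106088.
\item[{[4]}] R. L\'opez, D. S\'anchez, and G. Platero, Phys. Rev. B {\bf 67},
035330 (2003); G. Platero and R. Aguado, Phys. Rep. {\bf 395}, 1 (2004).
\item[{[5]}] J.A. Copeland, J. Appl. Phys. {\bf 38}, 3096 (1967);
Proc. IEEE {\bf 57}, 1666 (1969).
\item[{[6]}] H. Kroemer, cond-mat/0009311;
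K.N. Alekseev {\it et al.}, Europhys. Lett. {\bf 73}, 934 (2006);
T. Hyart, K.N. Alekseev, and E.V. Thuneberg, Phys. Rev. B {\bf 77}, 165330 (2008).
\item[{[7]}] A. Wacker, M. Moscoso, M. Kindelan, and L.L. Bonilla,
Phys. Rev. B {\bf 55}, 2466 (1997).
\item[{[8]}] P.K. Tien and J.P. Gordon, Phys. Rev. {\bf 129}, 647 (1963);
J.R. Tucker and M.J. Feldman, Rev. Mod. Phys. {\bf 57}, 1055 (1985).
\item[{[9]}] A. Carpio, L.L. Bonilla, A. Wacker, and E. Sch\"oll,
Phys. Rev. E {\bf 61}, 4866 (2000).
\item[{[10]}] N.M. Blachman and G.A. McAlpine, IEEE Trans. Commun. Technol.
{\bf 17}, 201 (1969).
\item[{[11]}] G. Zames and N.A. Shneydor, IEEE Trans. Autom. Control {\bf 21},
660 (1976).
\item[{[12]}] L. Esaki and R. Tsu, IBM J. Res. Dev. {\bf 14}, 61 (1970);
R.F. Kazarinov and R.A. Suris, Sov. Phys. Semicond. {\bf 6}, 120 (1972).
\item[{[13]}] J.L. Hodges and E.L. Lehmann, Ann. Math. Statist. {\bf 27},
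324 (1956).
\item[{[14]}] G.N. Watson, \emph{A Treatise on the Theory of Bessel Functions},
2nd ed. (Cambridge University Press, Cambridge, 1944).
\item[{[15]}] N.I. Muskhelishvili, \emph{Singular Integral Equations}
(Noordhoff, Groningen, 1953).
\end{list}
\end{document}
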